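\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\cf}{{\rm cf}}
\newcommand{\ot}{{\rm ot}}
\newcommand{\rge}{{\rm rge}}
\newcommand{\Sk}{{\rm Sk}}
\newcommand{\WRP}{{\rm WRP}}
\newcommand{\RP}{{\rm RP}}
\newcommand{\FRP}{{\rm FRP}}
\newcommand{\SNR}{{\rm SNR}}
\newcommand{\seq}[1]{\langle #1\rangle}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent{\bf Proof:}}
 {\nopagebreak\hfill$\blacklozenge$\par\bigskip}

\title{Weak reflection implies Fodor-type reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The {\em weak reflection principle\/} says that for regular
$\nu\ge\omega_2$, every stationary subset of $[\nu]^\omega$ is stationary
inside some $X\supseteq\omega_1$ of size $\aleph_1$. It makes no demand on
the cofinality of $X$. We prove in ZFC that this principle implies the
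{\em Fodor-type reflection principle}, and that for $\nu<\aleph_\omega$ it
always provides an $X$ of cofinality $\omega_1$. A further result involves the
notion of strong non-reflection.
\end{abstract}

\section{Introduction}

This paper concerns the cofinality of the sets to which a stationary family
of countable sets reflects. The weak reflection principle leaves that
cofinality unspecified, while many applications need it to be $\omega_1$. We
show that the weak principle suffices for Fodor-type reflection at every
regular cardinal, and that below $\aleph_\omega$ the cofinality can always be
taken to be $\omega_1$.

We write $[X]^\omega$ for the set of at most countable subsets of $X$, and
$S^\lambda_\theta$ for $\{\alpha<\lambda:\cf(\alpha)=\theta\}$. If $X$ is a
set of ordinals then $\cf(X)$ is the cofinality of its order type.

\begin{definition}\rm Let $\nu\ge\omega_2$ be regular.
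\begin{itemize}
\item $S\subseteq[\nu]^\omega$ {\em reflects to\/} $X$ iff
 $\omega_1\subseteq X\subseteq\nu$, $|X|=\aleph_1$, and $S\cap[X]^\omega$ is
 stationary in $[X]^\omega$.
\item $\WRP(\nu)$ says that every stationary $S\subseteq[\nu]^\omega$
 reflects to some $X$.
\item $\RP(\nu)$ says that every stationary $S\subseteq[\nu]^\omega$
 reflects to some $X$ with $\cf(X)=\omega_1$.
\item $\FRP(\nu)$ says that for every stationary $E\subseteq S^\nu_\omega$
 and $g:E\to[\nu]^\omega$ there is $I\subseteq\nu$, of size $\aleph_1$ and
 cofinality $\omega_1$, with two properties. First, $g(\alpha)\subseteq I$
 for all $\alpha\in E\cap I$. Second, every function $f$ on $E\cap I$ with
 $f(\alpha)\in g(\alpha)\cap\alpha$ is constant on a stationary subset of
 $\sup I$.
\item $\WRP$, $\RP$ and $\FRP$ assert these principles for all regular
 $\nu\ge\omega_2$.
\end{itemize}
\end{definition}

Reflection of this kind goes back to Foreman, Magidor and Shelah \cite{FMS},
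and it is a long-standing problem whether $\WRP$ implies $\RP$. In \cite{KLY}
K\"onig, Larson and Yoshinobu obtain instances of the implication from
cardinal arithmetic. For example $\WRP(\omega_2)$ and
$2^{\aleph_1}=\aleph_2$ together give $\RP(\omega_2)$. In \cite{Kr} Krueger
shows that some extra hypothesis is needed, by forcing
$\WRP(\omega_2)+\neg\RP(\omega_2)$ from a cardinal $\kappa$ which is
$\kappa^+$-supercompact. This leaves open the effect of $\WRP$ at larger
cardinals, even on $\RP(\omega_2)$.

The principle $\FRP$ is due to Fuchino, Juh\'asz, Soukup, Szentmikl\'ossy and
Usuba \cite{FJSSU}, who derive it from $\RP$. They use it to prove that a
locally compact Hausdorff space is metrizable if all its subspaces of size at
most $\aleph_1$ are. An equivalent statement about Boolean algebras appears
in \cite{FR}. From $\FRP(\nu)$ it follows that every stationary subset of
$S^\nu_\omega$ reflects, and Sakai \cite{Sa} obtains this weaker conclusion
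from a consequence of $\WRP$. As far as we know, it has been open whether
$\WRP$ implies $\FRP$ itself.

One of our results involves a notion introduced by D\v zamonja and Shelah
\cite{DS}. Cummings, D\v zamonja and Shelah \cite{CDS} used it to destroy
reflection at chosen cofinalities while keeping it at others. (In those
papers ``weak reflection'' means the failure of this property, which is a
different statement from $\WRP$.)

\begin{definition}\rm For uncountable regular $\theta<\lambda$, {\em strong
non-reflection\/} $\SNR(\lambda,\theta)$ holds iff some
$F:\lambda\to\theta$ is strictly increasing on a club subset of each
$\beta\in S^\lambda_\theta$.
\end{definition}

For Theorem \ref{fromsnr} we use Lemma 2 of \cite{CDS}, of which
the following is a special case.

\begin{lemma}\label{snr}
If $\SNR(\lambda,\theta)$ holds, then there is a stationary
$B\subseteq S^\lambda_\omega$ such that $B\cap\beta$ is non-stationary for
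every $\beta\in S^\lambda_\theta$.
\end{lemma}

\begin{proof} Take $B$ on which the witness $F$ is constant. No two points of
$B$ lie in a set on which $F$ is strictly increasing.
\end{proof}

We will obtain $\FRP$ by proving $\RP$ for a class of stationary sets.

\begin{definition}\rm $S\subseteq[\nu]^\omega$ is {\em sup-closed\/} iff
$\bigcup_k s_k\in S$ whenever $s_0\subseteq s_1\subseteq\cdots$ are members
of $S$ with a common supremum.
\end{definition}

A {\em filtration\/} of a set $X$ of size $\aleph_1$ is a continuous
$\subseteq$-increasing sequence $\seq{x_i:i<\omega_1}$ of countable sets with
union $X$. Then $S\cap[X]^\omega$ is stationary iff $x_i\in S$ for
stationarily many $i$. By Fodor's Lemma, if a finite subset of $x_i$ is
chosen for stationarily many $i$, then one choice is made stationarily often.

\begin{lemma}\label{frp}
Suppose that every sup-closed stationary subset of $[\nu]^\omega$ reflects to
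a set of cofinality $\omega_1$. Then $\FRP(\nu)$ holds.
\end{lemma}

\begin{proof} Given $E$ and $g$, call a set $a$ {\em $g$-closed\/} if
$g(\alpha)\subseteq a$ for all $\alpha\in E\cap a$. Let $S$ consist of the
countable $g$-closed sets $s$ with no largest element such that
$\gamma=\sup s$ is a $g$-closed member of $E$ and
$g(\gamma)\cap\gamma\subseteq s$. This set is sup-closed. To see that it is
stationary, let $H:[\nu]^{<\omega}\to\nu$ and take $\gamma\in E$ closed under
$H$ and $g$. Add a cofinal $\omega$-sequence in $\gamma$ to
$g(\gamma)\cap\gamma$ and close under $H$ and $g$. The result is in $S$.

Let $S$ reflect to $W$ with $\cf(W)=\omega_1$, let $\seq{w_i:i<\omega_1}$ be
a filtration of $W$, and let $\gamma_i=\sup w_i$. The $\gamma_i$ form a
continuous cofinal sequence in the $g$-closed ordinal $\sup W$. Let $I$ be
the least $g$-closed set containing $W\cup\{\gamma_i:i<\omega_1\}$. It has
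size $\aleph_1$ and is a cofinal subset of $\sup W$. If $f$ is as in the
definition of $\FRP$, then $f(\gamma_i)\in w_i$ whenever $w_i\in S$. So
$f(\gamma_i)$ is constant for stationarily many $i$, and these $\gamma_i$
form a stationary subset of $\sup I$.
\end{proof}

Here are our results. The first is the main one.

\begin{theorem}\label{main}
Assume $\WRP$, and let $\nu\ge\omega_2$ be regular. Then every sup-closed
stationary subset of $[\nu]^\omega$ reflects to a set of cofinality
$\omega_1$. In particular, by Lemma \ref{frp}, $\WRP$ implies $\FRP$.
\end{theorem}

\begin{theorem}\label{small}
If $2\le n<\omega$, then $\WRP(\omega_{n+1})$ implies $\RP(\omega_n)$.
\end{theorem}

\begin{theorem}\label{fromsnr}
Assume $\WRP$, and let $\nu\ge\omega_2$ be regular. Suppose that some
stationary subset of $S^{\nu^+}_\omega$ is non-stationary in every ordinal in
$S^{\nu^+}_\nu$, as happens under $\SNR(\nu^+,\nu)$. Then $\RP(\nu)$ holds.
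\end{theorem}

Krueger's model shows that for $n=2$ the hypothesis of Theorem \ref{small}
cannot be lowered to $\WRP(\omega_2)$. We do not decide whether $\WRP$
implies the whole of $\RP$. A counterexample would have to occur above
$\aleph_\omega$, at a cardinal $\nu$ where $\SNR(\nu^+,\nu)$ fails, and could
have no sup-closed stationary subset.

All three proofs begin with a stationary $S\subseteq[\nu]^\omega$ which
reflects only to sets of countable cofinality. In Sections \ref{coding} and
\ref{using} we lift $S$ to a larger cardinal, in such a way that any
reflection of the lifted set must pass through ordinals of the one cofinality
$\nu$. Strong non-reflection at $\nu$ forbids this, which gives Theorem
\ref{fromsnr}. In Section \ref{alephs} we build in ZFC certain
strictly increasing functions, and use an argument resembling that of Lemma \ref{snr} to get Theorem
\ref{small}.

For Theorem \ref{main} we have no such function, so we put the ordinals of
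cofinality $\nu$ to work. They supply functions with domain $\nu$, which can
be evaluated at the supremum of the reflecting set. In Sections
\ref{absorbing} and \ref{second} we arrange that the values form a new set,
of cofinality $\omega_1$, to which $S$ reflects.

\section{Coding by suprema}\label{coding}

In each argument $\chi$ is a sufficiently large regular cardinal and $<^*$ is
a well-ordering of $H_\chi$. A {\em model\/} is an elementary submodel of
$(H_\chi,\in,<^*)$, and $\Sk(a)$ is the Skolem hull of $a$ in this structure.
We use freely the standard facts about $[\Lambda]^\omega$ from Chapter 8 of
\cite{Je}: pressing down, the generation of the club filter by functions
$[\Lambda]^{<\omega}\to\Lambda$, and the lifting and projection of club and
stationary sets. We also quote three theorems.

\begin{enumerate}
\item (Todor\v cevi\'c, see Chapter 37 of \cite{Je}.) $\WRP(\omega_2)$
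 implies $2^{\aleph_0}\le\aleph_2$.
\item (Shelah \cite{Sh08}.) $\WRP$ implies that $\nu^{\aleph_0}=\nu$ for all
 regular $\nu\ge\omega_2$.
\item (Foreman and Magidor \cite{FM}.) Let $R$ be a set of uncountable
 regular cardinals, and let $A_\rho\subseteq S^\rho_\omega$ be stationary for
 each $\rho\in R$. Then every $w\in H_\chi$ belongs to a model $M$ such that
 $\sup(M\cap\rho)\in A_\rho$ for all $\rho\in R\cap M$.
\end{enumerate}

We say that $T\subseteq[\Lambda]^\omega$ {\em reflects to the model\/} $N$ if
$|N|=\aleph_1$ and $T$ reflects to $N\cap\Lambda$. In that case
$\{x\cap\kappa:x\in T\}$ also reflects to $N$, for each regular
$\kappa\in[\omega_2,\Lambda]$. If $\rho\in N$ is regular and
$\rho\ge\omega_2$, then $\sup(N\cap\rho)$ is less than $\rho$, is not in $N$,
has cofinality $\omega$ or $\omega_1$, and belongs to every club subset of
$\rho$ which is in $N$.

\begin{lemma}\label{model}
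Assume $\WRP(\Lambda)$. If $T\subseteq[\Lambda]^\omega$ is stationary and
$w\in H_\chi$, then $T$ reflects to a model containing $w$. Also
$\WRP(\kappa)$ holds for all regular $\kappa\in[\omega_2,\Lambda]$.
\end{lemma}

\begin{proof} Intersecting with a club, we may assume that
$\Sk(x\cup\{w\})\cap\Lambda=x$ for all $x\in T$. If $T$ reflects to $X$ then
every finite subset of $X$ lies in a member of $T\cap[X]^\omega$, so
$N=\Sk(X\cup\{w\})$ has $N\cap\Lambda=X$. For the last assertion, lift a
stationary subset of $[\kappa]^\omega$ to $[\Lambda]^\omega$ and reflect it
there.
\end{proof}

The next lemma lets us prescribe the suprema of a countable set above
$\kappa$ without disturbing its part below $\kappa$. Its proof combines a
game of the kind used by Veli\v ckovi\'c \cite{Ve} with the Foreman--Magidor
theorem. The sets $U_j$ will be equal to $\Lambda$ except in Section
\ref{alephs}.

\begin{lemma}\label{game}
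Let $\kappa$ be an infinite cardinal with $\kappa^{\aleph_0}=\kappa$, and let
$\Lambda>\kappa$ be regular. Let $R$ be the set of regular cardinals in
$(\kappa,\Lambda]$, and put $R_y=R\cap(y\cup\{\Lambda\})$. Let
$|J|\le\kappa$, and for $j\in J$ and $\rho\in R$ let
$s_j\in[\kappa]^\omega$, let $U_j\subseteq\Lambda$, and let
$A_{j,\rho}\subseteq S^\rho_\omega$ be stationary. Suppose that
\begin{itemize}
\item[$(*)$] $\{s_j:z\subseteq U_j\}$ is stationary in $[\kappa]^\omega$ for
 every countable $z\subseteq\Lambda$.
\end{itemize}
Then for stationarily many $y\in[\Lambda]^\omega$ there is $j\in J$ such that
\begin{enumerate}
\item $y\cap\kappa=s_j$.
\item $\sup(y\cap U_j)=\sup y$.
\item $\sup(y\cap\rho)\in A_{j,\rho}$ for all $\rho\in R_y$.
\end{enumerate}
\end{lemma}

\begin{proof} Fix $f:[\Lambda]^{<\omega}\to\Lambda$. We look for a suitable
$y$ closed under $f$. For $j\in J$ consider the following game $\Gamma_j$ of
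length $\omega$. At the start of round $k$ player II has played
$\xi_0,\ldots,\xi_{k-1}$, and $y_k$ is the closure of
$s_j\cup\{\xi_l:l<k\}$ under $f$. Player I chooses $\rho_k\in R_{y_k}$ and
$\eta_k<\rho_k$. Player II answers with $\xi_k\in(\eta_k,\rho_k)$, which must
be in $U_j$ if $\rho_k=\Lambda$. Player II wins iff she can always move and
$y_k\cap\kappa=s_j$ for all $k$. The game is open for I, hence determined.

Suppose that I has a winning strategy $\sigma_j$ for every $j$. Take models
$N_0\in N_1\in\cdots$ of size $\kappa$, each including $\kappa$, such that
$N_0$ contains $f$, $\kappa$, $\Lambda$ and $\seq{s_j,U_j,\sigma_j:j\in J}$.
Then $J\subseteq N_0$. Let $N=\bigcup_m N_m$. For $\rho\in R\cap N$ the
ordinals $\sup(N_m\cap\rho)$ belong to $N\cap\rho$ and are cofinal in it. Let
$z=\{\sup(N_m\cap\Lambda):m<\omega\}$.

Club many $x\in[\Lambda]^\omega$ include $z$, are closed under $f$, and
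contain $\sup(N_m\cap\rho)$ for all $m$ and all $\rho\in R\cap x$. By $(*)$
there are such an $x$ and a $j$ with $x\cap\kappa=s_j$ and $z\subseteq U_j$.
The set $x\cap N$ is closed under $f$ and meets $\kappa$ in $s_j$. Let II
play against $\sigma_j$, keeping her moves in $x\cap N$. At round $k$ the
position is in $N$, so $\eta_k\in N$, and
$\rho_k\in(x\cap N)\cup\{\Lambda\}$. She may therefore answer with
$\sup(N_m\cap\rho_k)$ for a large enough $m$. In this way she defeats
$\sigma_j$, which is a contradiction.

So II has a winning strategy $\sigma$ in some $\Gamma_j$. By the
Foreman--Magidor theorem there is a model $M$ containing $\sigma$, $f$, $s_j$
and $\Lambda$ such that $\sup(M\cap\rho)\in A_{j,\rho}$ for all
$\rho\in R\cap M$. Let II follow $\sigma$ while I makes moves in $M$. Each
$y_k$ is then a countable element of $M$, and so a subset of $M$. Since
$\cf(M\cap\rho)=\omega$ for $\rho\in R\cap M$, player I can arrange by
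bookkeeping that each $\rho\in\bigcup_k R_{y_k}$ is played infinitely often,
with ordinals $\eta$ cofinal in $M\cap\rho$. Then $y=\bigcup_k y_k$ satisfies
the first two clauses, and $\sup(y\cap\rho)=\sup(M\cap\rho)$ for all
$\rho\in R_y$.
\end{proof}

\section{Using strong non-reflection}\label{using}

Let $\kappa\ge\omega_2$ be regular with $\kappa^{\aleph_0}=\kappa$, and let
$T\subseteq[\kappa]^\omega$ be stationary. Choose pairwise disjoint
stationary sets $B_t\subseteq S^{\kappa^+}_\omega$ for $t\in T$. They can be
found inside any given stationary subset of $S^{\kappa^+}_\omega$. For each
limit $\beta<\kappa^+$ choose an increasing continuous cofinal map
$e_\beta:\cf(\beta)\to\beta$.

\begin{definition}\rm With these choices:
\begin{enumerate}
\item The {\em coded lift\/} of $T$ is
\[
 \widehat T=\{x\in[\kappa^+]^\omega:
   x\cap\kappa\in T\hbox{ and }\sup x\in B_{x\cap\kappa}\}.
\]
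\item $p_\beta:\cf(\beta)\to[\kappa]^\omega$ is given by $p_\beta(\zeta)=t$
 if $e_\beta(\zeta)\in B_t$, and $p_\beta(\zeta)=\emptyset$ if there is no
 such $t$.
\end{enumerate}
\end{definition}

By Lemma \ref{game} with $J=T$, the set $\widehat T$ is stationary. Whenever
we reflect a subset of $\widehat T$ to a model, the model is understood to
contain $\kappa$, $\seq{B_t:t\in T}$ and the sequence of maps $e_\beta$.

The first clause of the next lemma is a familiar reason for coding into
suprema (compare \cite{KLY}). The second is the one that we need most.

\begin{lemma}\label{locate}
Let $\widehat T$ reflect to the model $N$, and let $X=N\cap\kappa^+$.
\begin{enumerate}
\item $\cf(X)=\omega_1$.
\item Let $\nu\in N$ be regular with $\omega_2\le\nu\le\kappa$, and let
 $\gamma=\sup(N\cap\nu)$. Suppose that $\cf(N\cap\rho)=\omega_1$ for all
 regular $\rho\in N$ with $\nu<\rho\le\kappa$. If $x\in\widehat T$,
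 $x\subseteq X$ and $\sup(x\cap\nu)=\gamma$, then there is $\beta\in X$ of
 cofinality $\nu$ such that
\[
 \sup x=\sup(X\cap\beta)=e_\beta(\gamma)
 \qquad\hbox{and}\qquad x\cap\kappa=p_\beta(\gamma).
\]
\end{enumerate}
\end{lemma}

\begin{proof} If $\cf(X)=\omega$ then all large enough members of a
filtration of $X$ have the same supremum. Those in $\widehat T$ then have the
same intersection with $\kappa$, which is impossible as
$\omega_1\subseteq X$.

For the second clause let $\alpha=\sup x$. It has cofinality $\omega$, so
$\alpha<\sup X$. If $\alpha$ were in $N$, then so would be $x\cap\kappa$,
which is the unique $t$ with $\alpha\in B_t$. This would give $\gamma\in N$.
So $\alpha\notin N$, and $\beta=\min(X\setminus\alpha)$ is a limit ordinal
with $\sup(X\cap\beta)=\alpha<\beta$.

Let $\rho=\cf(\beta)$ and $\zeta=\sup(N\cap\rho)$. We have $\rho\in N$ and
$\rho\le\kappa$, and $e_\beta$ maps $N\cap\rho$ cofinally into $X\cap\beta$.
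It follows that $\zeta<\rho$, that $e_\beta(\zeta)=\alpha$, and that
$\cf(N\cap\rho)=\omega$. Thus $p_\beta(\zeta)=x\cap\kappa$, and by hypothesis
$\rho\le\nu$. If $\rho<\nu$ then
\[
 \sup\{\sup(p_\beta(\zeta')\cap\nu):\zeta'<\rho\}
\]
is an element of $N\cap\nu$ which is at least $\gamma$, and this is absurd.
So $\rho=\nu$ and $\zeta=\gamma$.
\end{proof}

Theorem \ref{fromsnr} follows at once. Let $S\subseteq[\nu]^\omega$ be
stationary, and let $B\subseteq S^{\nu^+}_\omega$ be as in the hypothesis.
Shelah's theorem gives $\nu^{\aleph_0}=\nu$, so we may form $\widehat S$ with
$\kappa=\nu$ and all the $B_t$ inside $B$. Reflect $\widehat S$ to a model
$N$ containing $B$. Then $S$ reflects to $N\cap\nu$.

Suppose that $\cf(N\cap\nu)=\omega$. Some $x\in\widehat T$ with
$x\subseteq N$ then has $\sup(x\cap\nu)=\sup(N\cap\nu)$. Let $\beta$ be given
by Lemma \ref{locate}. In $N$ there is a club subset of $\beta$ disjoint from
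$B$. It contains $\sup(N\cap\beta)=\sup x$, although $\sup x\in B$. So
$\cf(N\cap\nu)=\omega_1$, as required.

\section{The cardinals $\aleph_n$}\label{alephs}

In this section we prove Theorem \ref{small}. Let $\nu=\omega_n$ and assume
$\WRP(\nu^+)$. By Lemma \ref{model}, Todor\v cevi\'c's theorem and the
Hausdorff formula, $\nu^{\aleph_0}=\nu$. Suppose for a contradiction that
$S\subseteq[\nu]^\omega$ is stationary and reflects to no set of cofinality
$\omega_1$.

We begin with functions that resemble a witness to strong non-reflection.
The use of almost disjoint sets here is taken from Shelah's argument that
changing a cofinality can collapse the next cardinal (Chapter XIII of
\cite{Sh82}). Fix unbounded sets $L_\epsilon\subseteq\nu$ for
$\epsilon<\nu^+$, any two of which have bounded intersection. Fix also
surjections $k_\epsilon:\nu\to\epsilon+1$. All the models of size $\aleph_1$
in this section are understood to contain these two sequences. For
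$\gamma<\nu$, countable $a\subseteq\nu$ and $\epsilon<\nu^+$, let
\begin{align*}
 Q_{\gamma,a}&=\{\alpha<\nu^+:L_\alpha\cap a\cap\gamma
    \hbox{ is unbounded in }\gamma\},\\
 F_{\gamma,a}(\epsilon)&=\ot(Q_{\gamma,a}\cap k_\epsilon[\gamma]),
\end{align*}
where $k_\epsilon[\gamma]=\{k_\epsilon(\xi):\xi<\gamma\}$.

\begin{lemma}\label{increasing}
Let $N$ be a model of size $\aleph_1$, let $\gamma=\sup(N\cap\nu)$, and let
$a\subseteq\nu$ be countable. Then $F_{\gamma,a}$ takes countable values on
$N\cap\nu^+$, and is strictly increasing on $Q_{\gamma,a}\cap N$.
\end{lemma}

\begin{proof} Let $\epsilon\in N\cap\nu^+$. For $\alpha\le\epsilon$ take the
least $\xi$ with $k_\epsilon(\xi)=\alpha$, and let $d(\alpha)<\nu$ be the
least ordinal including $L_\alpha\cap L_{k_\epsilon(\xi')}$ for all
$\xi'<\xi$. The sets $L_\alpha\setminus d(\alpha)$ are pairwise disjoint.
Since $d\circ k_\epsilon\in N$, we have $d(\alpha)<\gamma$ for all
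$\alpha\in k_\epsilon[\gamma]$. If such an $\alpha$ is in $Q_{\gamma,a}$ then
$L_\alpha\setminus d(\alpha)$ meets $a$. This can happen for only countably
many $\alpha$, so $F_{\gamma,a}(\epsilon)<\omega_1$.

Now let $\epsilon'<\epsilon$ be in $Q_{\gamma,a}\cap N$. The equation
$k_{\epsilon'}[\zeta]=k_\epsilon[\zeta]\cap(\epsilon'+1)$ holds on a club of
$\zeta<\nu$ which is in $N$, so it holds for $\zeta=\gamma$. Moreover
$\epsilon\in k_\epsilon[\gamma]$. Therefore
$Q_{\gamma,a}\cap k_{\epsilon'}[\gamma]$ is a proper initial segment of
$Q_{\gamma,a}\cap k_\epsilon[\gamma]$.
\end{proof}

To apply Fodor's Lemma we need to describe enough sets $a$ using only
$\gamma$ and finitely many ordinals. Let $b\subseteq\{2,\ldots,n\}$ and
$p:\nu\to[\nu]^\omega$. Say that $(p,b)$ {\em fits\/} $s\in[\nu]^\omega$ if
$p(\sup s)\subseteq s$ and
\[
 \sup(p(\sup s)\cap\omega_m)=\sup(s\cap\omega_m)\qquad\hbox{for all }m\in b.
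\]
Choose $p$, $b$ and a stationary $T\subseteq S$ so that $(p,b)$ fits every
member of $T$ and $|b|$ is as large as possible. There is such a choice, as
we could take $b$ and all values of $p$ to be empty. For a model $N$ let
\[
 b(N)=\{m:2\le m\le n\hbox{ and }\cf(N\cap\omega_m)=\omega\}.
\]

Suppose that $T$ reflects to $N$, and let $\gamma=\sup(N\cap\nu)$. By the
choice of $S$ we have $n\in b(N)$. So $N\cap\nu$ is a union of members of $T$
with supremum $\gamma$. It follows that $p(\gamma)\subseteq N$, and that
$p(\gamma)\cap\omega_m$ is cofinal in $N\cap\omega_m$ for all $m\in b$. In
particular $b\subseteq b(N)$.

\begin{lemma}\label{pattern}
For every club $C\subseteq[\nu]^\omega$ and every $w\in H_\chi$, the set
$T\cap C$ reflects to a model $N$ with $w\in N$ and $b(N)=b$.
\end{lemma}

\begin{proof} Suppose that this fails for $C$ and $w$, and let $Y$ be the
coded lift of $T\cap C$. Given a club $C'\subseteq[\nu^+]^\omega$, reflect
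$Y\cap C'$ to a model $N$ containing $w$. Then $b\subsetneq b(N)$. Let
$\gamma=\sup(N\cap\nu)$. Choose $x\in Y$ with $x\subseteq N$ and
$\sup(x\cap\omega_m)=\sup(N\cap\omega_m)$ for all $m\in b(N)$. By Lemma
\ref{locate} there is $\beta\in N$ of cofinality $\nu$ with
$x\cap\nu=p_\beta(\gamma)$. Choose $x'\in Y\cap C'$ with
$x\cup\{\beta\}\subseteq x'\subseteq N$. Then $(p_\beta,b(N))$ fits
$x'\cap\nu$.

Since $C'$ was arbitrary, for stationarily many $x'\in Y$ there are
$\beta\in x'$ of cofinality $\nu$ and $b'\supsetneq b$ such that
$(p_\beta,b')$ fits $x'\cap\nu$. Press down to fix $\beta$ and $b'$, and
project to $\nu$. The result contradicts the maximality of $|b|$.
\end{proof}

For $\gamma<\nu$ and finite $v\subseteq\nu$, let
$a(\gamma,v)=\Sk(p(\gamma)\cup v)\cap\nu$.

\begin{lemma}\label{cover}
Let $T$ reflect to $N$, where $b(N)=b$, and let $\gamma=\sup(N\cap\nu)$. Then
every countable $c\subseteq N\cap\nu$ is included in $a(\gamma,v)$ for some
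finite $v\subseteq N\cap\nu$.
\end{lemma}

\begin{proof} We treat $c\subseteq N\cap\omega_m$ by induction on $m$. For
$m=1$ let $v$ consist of one countable ordinal above $c$.

Let $2\le m\le n$. Choose a countable $u\subseteq N\cap[\omega_{m-1},\omega_m)$
such that every member of $c$ is below a member of $u$. If $m\in b$ we take
$u\subseteq p(\gamma)$. If $m\notin b$ then $\cf(N\cap\omega_m)=\omega_1$, and
we take $u$ to be a singleton. For $\alpha\in u$ let $\pi_\alpha$ be the
$<^*$-least bijection from $\alpha$ to $\omega_{m-1}$. The set
$\{\pi_\alpha(\xi):\alpha\in u,\ \xi\in c\cap\alpha\}$ is a countable subset
of $N\cap\omega_{m-1}$, so by induction it is included in some
$a(\gamma,v')$. Now $v=v'\cup(u\setminus p(\gamma))$ is as required.
\end{proof}

For $\gamma<\nu$, finite $v\subseteq\nu$ and $\delta<\omega_1$, write
$a=a(\gamma,v)$ and let
\[
 U(\gamma,v,\delta)=\{\epsilon\in Q_{\gamma,a}:F_{\gamma,a}(\epsilon)<\delta\}.
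\]
We apply Lemma \ref{game} with $\kappa=\nu$ and $\Lambda=\nu^+$. Let $J$ be
the set of triples $j=(s,v,\delta)$ with $s\in T$, $v\subseteq s$ finite and
$\delta\in s\cap\omega_1$. Put $s_j=s$, $U_j=U(\sup s,v,\delta)$ and
$A_{j,\nu^+}=B_s$, where the $B_s$ are the sets used to define $\widehat T$.

To verify $(*)$, let $z\subseteq\nu^+$ be countable and let
$C\subseteq[\nu]^\omega$ be club. Take $N$ from Lemma \ref{pattern} with
$z\in N$, and let $\gamma=\sup(N\cap\nu)$. For each $\epsilon\in z$ the set
$L_\epsilon\cap N$ is unbounded in $\gamma$, and $\cf(\gamma)=\omega$. By
Lemma \ref{cover} there is therefore a finite $v\subseteq N\cap\nu$ with
$z\subseteq Q_{\gamma,a(\gamma,v)}$. By Lemma \ref{increasing} there is
$\delta<\omega_1$ with $z\subseteq U(\gamma,v,\delta)$. Finally choose
$s\in T\cap C$ with $\sup s=\gamma$ and $v\cup\{\delta\}\subseteq s$. Then
$j=(s,v,\delta)$ has $s_j\in C$ and $z\subseteq U_j$.

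Let $Y\subseteq\widehat T$ be the stationary set provided by Lemma
\ref{game}. Reflect $Y$ to a model $N$, let $\gamma=\sup(N\cap\nu)$, and let
$\seq{x_i:i<\omega_1}$ be a filtration of $X=N\cap\nu^+$. As
$\cf(\gamma)=\omega$, for stationarily many $i$ we have $x_i\in Y$ and
$\sup(x_i\cap\nu)=\gamma$. The corresponding $v$ and $\delta$ lie inside
$x_i$, so they are constant on a stationary set. For these constant values
$U(\gamma,v,\delta)\cap X$ is cofinal in $X$. By Lemma \ref{increasing} its
order type is at most $\delta$, whereas $\cf(X)=\omega_1$ by Lemma
\ref{locate}. This contradiction proves Theorem \ref{small}.

\section{Absorbing ordinals}\label{absorbing}

We turn to Theorem \ref{main}. For the rest of the paper we assume $\WRP$,
and fix a regular $\nu\ge\omega_2$ and a sup-closed stationary
$S\subseteq[\nu]^\omega$. We suppose for a contradiction that $S$ reflects to
no set of cofinality $\omega_1$.

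Let $\Theta=(2^\nu)^+$, so that $\Theta^\nu=\Theta$. Enumerate all functions
from $\nu$ to $\Theta$ as $\seq{f_\xi:\xi<\Theta}$. For $y\subseteq\Theta$
and $\gamma<\nu$ let
\[
 y^\gamma=\{f_\xi(\gamma):\xi\in y\},
\]
and for countable $y$ let $\gamma(y)=\sup(y\cap\nu)$. For fixed $\gamma$ the
operation $y\mapsto y^\gamma$ commutes with unions.

Let $R$ be the set of regular cardinals in $(\nu,\Theta]$, and let
$R_y=R\cap(y\cup\{\Theta\})$. For each $\rho\in R$ fix pairwise disjoint
stationary sets $A_{\delta,\rho}\subseteq S^\rho_\omega$ for
$\delta<\omega_1$.

\begin{definition}\rm $G$ is the set of $y\in[\Theta]^\omega$ such that
\begin{enumerate}
\item $y\cap\nu\in S$.
\item $y\cap\omega_1$ is an ordinal.
\item $\sup(y\cap\rho)\in A_{y\cap\omega_1,\rho}$ for all $\rho\in R_y$.
\end{enumerate}
\end{definition}

Since $\nu^{\aleph_0}=\nu$, Lemma \ref{game} shows that $G$ is stationary.
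The first clause forces a reflecting model to have countable cofinality at
$\nu$, and the third forbids countable cofinality at every cardinal in $R$.
The effect is that any ordinal attached to a member of the filtration is the
value at $\gamma$ of a function in the model.

\begin{lemma}\label{absorb}
Let $T\subseteq G$ be stationary and let $h:T\to\Theta$. Then there are
$X\subseteq\Theta$ of size $\aleph_1$, a filtration $\seq{y_i:i<\omega_1}$ of
$X$, an ordinal $\gamma<\nu$ and a stationary $D\subseteq\omega_1$ such that
\begin{enumerate}
\item $\omega_1\subseteq X\subseteq X^\gamma$.
\item For all $i\in D$ we have $y_i\in T$, $\gamma(y_i)=\gamma$ and
 $h(y_i)\in X^\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof} Form $\widehat T$ with $\kappa=\Theta$, and reflect it to a
model $N$ containing $\nu$, $h$ and $\seq{f_\xi:\xi<\Theta}$. Let
$\seq{x_i:i<\omega_1}$ be a filtration of $N\cap\Theta^+$. Put
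$X=N\cap\Theta$, $y_i=x_i\cap\Theta$ and $\gamma=\sup(N\cap\nu)$. Every
function from $\nu$ to $\Theta$ which is in $N$ has an index in $X$, so its
value at $\gamma$ is in $X^\gamma$. The constant functions give
$X\subseteq X^\gamma$.

Since $S$ reflects to $N\cap\nu$ we have $\cf(\gamma)=\omega$. So
\[
 D=\{i:x_i\in\widehat T\hbox{ and }\gamma(y_i)=\gamma\}
\]
is stationary. Let $\rho\in R\cap N$. If $\cf(N\cap\rho)=\omega$, then for
all large $i$ we have $\rho\in R_{y_i}$ and
$\sup(y_i\cap\rho)=\sup(N\cap\rho)$. By the definition of $G$, the ordinal
$y_i\cap\omega_1$ would then be the same for all large $i\in D$. This is
impossible, so $\cf(N\cap\rho)=\omega_1$.

Let $i\in D$. By Lemma \ref{locate} there is $\beta\in N$ of cofinality $\nu$
with $y_i=p_\beta(\gamma)$. Define $f:\nu\to\Theta$ by
$f(\zeta)=h(p_\beta(\zeta))$ if $p_\beta(\zeta)\in T$, and $f(\zeta)=0$
otherwise. Then $f\in N$, and so $h(y_i)=f(\gamma)\in X^\gamma$.
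\end{proof}

We need a form of this lemma which can be applied infinitely many times in
succession. For $y,y'\in G$ and $\xi<\Theta$, write $y\sqsubseteq_\xi y'$ if
\begin{enumerate}
\item $y\subseteq y'$ and $\gamma(y)=\gamma(y')$.
\item $\xi\in(y')^{\gamma(y)}$.
\item If $\xi<\omega_1$ then $\xi\in y'$.
\end{enumerate}

\begin{lemma}\label{kernel}
Every stationary $T\subseteq G$ has a nonempty subset $K$ such that for all
$y\in K$ and $\xi<\Theta$ there is $y'\in K$ with $y\sqsubseteq_\xi y'$.
\end{lemma}

\begin{proof} Suppose not. Then every nonempty $K\subseteq T$ has a member
$y$ for which the requirement fails at some $\xi$. Removing such members one
at a time, we obtain a one-to-one enumeration
$\seq{t_\alpha:\alpha<\alpha^*}$ of $T$ and a function $h:T\to\Theta$ such
that
\[
 t_\alpha\sqsubseteq_{h(t_\alpha)}t_\beta\quad\Longrightarrow\quad\beta<\alpha.
\]
Apply Lemma \ref{absorb} to $T$ and $h$, and choose $i\in D$ for which the
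index of $y_i$ in the enumeration is least. Since $h(y_i)\in X^\gamma$ and
$\omega_1\subseteq X$, we have $y_i\sqsubseteq_{h(y_i)}y_{i'}$ for all large
$i'\in D$. Such a $y_{i'}$ has a smaller index, which is a contradiction.
\end{proof}

\section{The second reflection}\label{second}

We now consider the sets which yield a member of $S$ both before and after
evaluation. Let
\[
 G'=\{y\in G:y^{\gamma(y)}\cap\nu\in S\}.
\]
The next lemma is the only place where we use that $S$ is sup-closed.

\begin{lemma}\label{both}
$G'$ is stationary in $[\Theta]^\omega$.
\end{lemma}

\begin{proof} Let $C\subseteq[\Theta]^\omega$ be club. If $\xi<\Theta$ and
$\rho\in R$ then $\sup(\rge(f_\xi)\cap\rho)<\rho$, because $\rho$ is regular
and greater than $\nu$. Shrinking $C$, we may assume that every $y\in C$
contains this ordinal whenever $\xi\in y$ and $\rho\in R_y$. Thus
\[
 \sup(y^\gamma\cap\rho)\le\sup(y\cap\rho)
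 \qquad\hbox{for all $y\in C$, $\gamma<\nu$ and $\rho\in R_y$.}
 \tag{$\dagger$}
\]

Take $K\subseteq G\cap C$ as in Lemma \ref{kernel}, choose $y_0\in K$, and
let $\gamma=\gamma(y_0)$. As $G$ is stationary, there is a countable model
$Z$ containing $\nu$, $\Theta$, $K$, $y_0$ and $\seq{f_\xi:\xi<\Theta}$ such
that $Z\cap\Theta\in G$. Notice that $\gamma\in Z$. Enumerate $Z\cap\Theta$
as $\{\xi_k:k<\omega\}$. By elementarity we may choose $y_{k+1}\in K\cap Z$
with $y_k\sqsubseteq_{\xi_k}y_{k+1}$ for each $k$. Let $y=\bigcup_k y_k$. We
collect the properties of $y$.
\begin{enumerate}
\item $y\in C$ and $\gamma(y)=\gamma$. Also $y\subseteq Z$, since each $y_k$
 is a countable element of $Z$.
\item $y\cap\nu\in S$, since the sets $y_k\cap\nu$ form an increasing
 sequence in $S$ with common supremum $\gamma$.
\item $y\cap\omega_1=Z\cap\omega_1$, by the last clause in the definition of
 $\sqsubseteq_\xi$.
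\item $y^\gamma=Z\cap\Theta$. Each $\xi_k$ is in $y^\gamma$ by construction,
 and the other inclusion holds because $y\cup\{\gamma\}\subseteq Z$.
\item $\sup(y\cap\rho)=\sup(Z\cap\rho)$ for all $\rho\in R_y$. This follows
 from $y\subseteq Z$, the previous item and $(\dagger)$.
\end{enumerate}
Since $Z\cap\Theta\in G$, items 2, 3 and 5 show that $y\in G$. By item 4,
$y^\gamma\cap\nu=Z\cap\nu\in S$. So $y\in G'\cap C$.
\end{proof}

It remains to reflect $G'$. Define $h:G'\to\nu$ by
\[
 h(y)=\sup(y^{\gamma(y)}\cap\nu)+1,
\]
and apply Lemma \ref{absorb} to $G'$ and $h$, obtaining $X$,
$\seq{y_i:i<\omega_1}$, $\gamma$ and $D$. Let $W=X^\gamma\cap\nu$ and
$w_i=y_i^\gamma\cap\nu$. Then $\omega_1\subseteq W$, $|W|=\aleph_1$, and
$\seq{w_i:i<\omega_1}$ is a filtration of $W$.

For $i\in D$ we have $y_i\in G'$ and $\gamma(y_i)=\gamma$, so $w_i\in S$.
Hence $S$ reflects to $W$. For the same $i$ we have
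$\sup(w_i)+1=h(y_i)\in W$. Every countable subset of $W$ is included in some
$w_i$ with $i\in D$, and so is bounded in $W$. Hence $\cf(W)=\omega_1$,
contrary to our assumption on $S$. The proof of Theorem \ref{main} is
complete.

\begin{thebibliography}{99}

\bibitem{CDS} J.~Cummings, M.~D\v zamonja and S.~Shelah, A consistency result
on weak reflection, {\em Fund. Math.} 148 (1995), 91--100.

\bibitem{DS} M.~D\v zamonja and S.~Shelah, Saturated filters at successors of
singulars, weak reflection and yet another weak club principle, {\em Ann.
Pure Appl. Logic\/} 79 (1996), 289--316.

\bibitem{FM} M.~Foreman and M.~Magidor, Mutually stationary sequences of sets
and the non-saturation of the non-stationary ideal on $P_\kappa(\lambda)$,
{\em Acta Math.} 186 (2001), 271--300.

\bibitem{FMS} M.~Foreman, M.~Magidor and S.~Shelah, Martin's Maximum,
saturated ideals, and non-regular ultrafilters. Part I, {\em Ann. of Math.}
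127 (1988), 1--47.

\bibitem{FJSSU} S.~Fuchino, I.~Juh\'asz, L.~Soukup, Z.~Szentmikl\'ossy and
T.~Usuba, Fodor-type Reflection Principle and reflection of metrizability and
meta-Lindel\"ofness, {\em Topology Appl.} 157 (2010), 1415--1429.

\bibitem{FR} S.~Fuchino and A.~Rinot, Openly generated Boolean algebras and
the Fodor-type reflection principle, {\em Fund. Math.} 212 (2011), 261--283.

\bibitem{Je} T.~Jech, {\em Set Theory}, third millennium edition, Springer,
2003.

\bibitem{KLY} B.~K\"onig, P.~Larson and Y.~Yoshinobu, Guessing clubs in the
generalized club filter, {\em Fund. Math.} 195 (2007), 177--189.

\bibitem{Kr} J.~Krueger, On the weak reflection principle, {\em Trans. Amer.
Math. Soc.} 363 (2011), 5537--5576.

\bibitem{Sa} H.~Sakai, Semistationary and stationary reflection, {\em J.
Symbolic Logic\/} 73 (2008), 181--192.

\bibitem{Sh82} S.~Shelah, {\em Proper Forcing}, Lecture Notes in Mathematics
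940, Springer, 1982.

\bibitem{Sh08} S.~Shelah, Reflection implies SCH, {\em Fund. Math.} 198
(2008), 95--111.

\bibitem{Ve} B.~Veli\v ckovi\'c, Forcing axioms and stationary sets, {\em
Adv. Math.} 94 (1992), 256--284.

\end{thebibliography}

\end{document}
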